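\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Completeness of the Bethe Ansatz for the $sl(2|1)^{(2)}$ Gaudin Magnet and for its Knizhnik-Zamolodchikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $sl(2|1)^{(2)}$ Gaudin magnet is solved in a magnetic field, with atypical representations of arbitrary odd dimension at the sites. Its Hamiltonians factorize as $R(x_a)R(-x_a)$, where $R(t)$ is an explicit commuting family. For all allowed parameters the joint eigenspaces of $R(t)$ in each sector are one-dimensional, and the eigenvalues are classified by a first order Baxter equation with a reflection. The spectrum is simple for real parameters. For generic inhomogeneities and non-resonant field, including zero field, the Bethe vectors form a basis. We deduce that integrals of off-shell Bethe vectors give all solutions of the associated Knizhnik-Zamolodchikov equations outside an explicit set of couplings. At zero field this covers every irrational coupling.
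\end{abstract}

\section{Introduction}

A skew-symmetric solution $r(u)$ of the classical Yang-Baxter equation, together with a Cartan element $h$ that preserves it, defines commuting operators on a lattice of $N$ sites,
\begin{equation}
G_a=\lambda h_a+\sum_{b\neq a}r_{ab}(z_a-z_b),\qquad a=1,\dots,N. \label{G}
\end{equation}
These are the Gaudin Hamiltonians in the magnetic field $\lambda$. They are also the coefficients of the Knizhnik-Zamolodchikov (KZ) system
\begin{equation}
\kappa\,\frac{\partial\Psi}{\partial z_a}=G_a\Psi,\qquad a=1,\dots,N. \label{KZ}
\end{equation}

The algebraic Bethe Ansatz \cite{FT} treats the eigenvalue problem and the KZ system together \cite{BF,RV}. It provides a vector $\Phi(u|z)$ and a scalar function ${\cal X}(u|z)$ of rapidities $u_1,\dots,u_n$. At the critical points of ${\cal X}$ the vector $\Phi$ satisfies the eigenvalue equations, and the integrals
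\begin{equation}
\Psi(z)=\oint{\cal X}(u|z)^{1/\kappa}\,\Phi(u|z)\,du_1\cdots du_n \label{int}
\end{equation}
solve (\ref{KZ}) \cite{SV}. Kurak and Lima-Santos \cite{KL} obtained these formulas for the twisted superalgebra $sl(2|1)^{(2)}$, with $\lambda=0$ and the three-dimensional representation at each site. Their work leaves open whether the vectors and integrals are nonzero, and whether they give all eigenvectors and all solutions.

The spectral questions have since been answered for many untwisted models. We mention \cite{MTV2,MTV} for $gl(n)$, \cite{Ry,IKR} for simple Lie algebras, and \cite{MVY,Lu,CL,CCL} for general linear Lie superalgebras. For Lie algebras twisted by a diagram automorphism, Bethe vectors were constructed in \cite{VY} and their nonvanishing was studied in \cite{VaY}. None of these results applies to $sl(2|1)^{(2)}$, for which we know of no completeness theorem.

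In this work we take $N\ge2$ and place at site $a$ the atypical representation of dimension $2m_a+1$, with $m_a$ any positive integer. We put $M=\sum_am_a$ and $x_a=e^{2z_a}$. We always assume $x_a\neq\pm x_b$ for $a\ne b$, which is the condition for (\ref{G}) to be defined. Let $V[n]$ be the sector with $n$ excitations. A reflection symmetry allows us to suppose $n\le M$. We prove the following.

\begin{itemize}
\item[(A)] There is an explicit operator polynomial $R(t)$ with commuting coefficients such that
\begin{equation}
G_a=-\frac{R(x_a)R(-x_a)}{x_a^2\prod_{b\neq a}(x_b^2-x_a^2)}. \label{fact}
\end{equation}
\item[(B)] For all $z_a$ and $\lambda$, each joint eigenspace of $R(t)$ in $V[n]$ is one-dimensional. The eigenvalues are exactly the polynomials (\ref{rho}) for which the Baxter equation (\ref{bax}) has a nonzero polynomial solution of degree at most $n$ and has no logarithmic solutions at the points $x_a$. For real $z_a$ and $\lambda$, $R(t)$ is diagonalizable with simple spectrum.
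\item[(C)] Suppose $k+M-n\pm\lambda\ne0$ for all odd $k$ with $1\le k\le n$, as is always the case for $\lambda=0$. Then for generic $z_a$ the Bethe vectors, normalized as in (\ref{psi}), form a basis of $V[n]$.
\item[(D)] The integrals (\ref{int}) solve (\ref{KZ}) for every $\kappa\ne0$. They give all solutions if $|\kappa|>M(M+|\lambda|)$, and also if $\lambda\in\mathbb Q$ and $\kappa\notin\mathbb Q$.
\end{itemize}
The case $m_a=1$, $\lambda=0$ is the model of \cite{KL}.

Two earlier ideas enter the proof. The quantum $sl(2|1)^{(2)}$ superalgebra is closely related to quantum affine $sl(2)$ with $q$ replaced by $iq$ \cite{KLT}, and its transfer matrix can be fused from two smaller ones \cite{KuZ,IZ}. The smaller ones belong to representations that have no classical limit \cite{IZ}. Formula (\ref{fact}) shows that a factorization nevertheless exists in the Gaudin model. Secondly, we identify the dual of the space of states with an algebra of functions on the solutions of a Baxter equation. This is the strategy of Mukhin, Tarasov and Varchenko for $gl(2)$ \cite{MTV2}, which builds on Sklyanin's separation of variables \cite{Sk}.

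The plan is the following. In Section 2 we construct $R(t)$ and find its off-shell Bethe Ansatz equation. Section 3 studies the Baxter equation. In Section 4 we connect these objects with the Gaudin model, and in Section 5 we derive the off-shell Gaudin equation and (A). Statements (B) and (C) are proved in Section 6, and (D) in Section 7. Section 8 contains our conclusions.

\section{Inhomogeneous Algebraic Bethe Ansatz}

For $m\in\mathbb C$ let $U_m$ be the graded space with basis $v_0,v_1,\dots$, where $v_k$ has the parity of $k$. Given $x=e^{2z}$, define
\begin{gather}
hv_k=(m-k)v_k,\quad sv_k=(-1)^kv_k,\quad fv_k=e^zv_{k+1},\quad gv_k=e^zc_kv_{k-1},\nonumber\\
c_{2j}=j,\qquad c_{2j+1}=m-j,\qquad y=xs,\qquad w=m+\tfrac12(1-s). \label{rep}
\end{gather}
The operator $y$ anticommutes with $f$ and $g$, and
\begin{equation}
[h,f]=-f,\qquad[h,g]=g,\qquad gf-fg=yh,\qquad gf+fg=xw. \label{rel}
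\end{equation}

Let $U$ be the graded tensor product of $U_{m_1},\dots,U_{m_N}$, so that odd operators at different sites anticommute. Until Section 6 the $m_a$ are arbitrary complex numbers. The vectors $|k\rangle=v_{k_1}\otimes\cdots\otimes v_{k_N}$ with $\sum_ak_a=n$ span a sector $U[n]$ of dimension $\binom{n+N-1}{n}$.

Put $P(t)=\prod_c(t-x_c)$ and $D(t)=\prod_c(t-y_c)$. We write $P_a$, $D_a$, $D_{ab}$ for these products with the indicated factors omitted. Our basic operators are
\begin{equation}
B(t)=\sum_af_aD_a(t),\qquad K(t)=\sum_ah_aD_a(t)-2\sum_{a\neq b}f_ag_bD_{ab}(t).
\end{equation}
On $U[n]$ we set
\begin{equation}
R(t)=\nu D(t)+tK(t),\qquad \nu=\tfrac12(\lambda-M+n). \label{R}
\end{equation}
The exchange relations are
\begin{align}
B(t)B(\tau)&=B(\tau)B(t),\label{BB}\\
(t-\tau)D(t)B(\tau)&=(t+\tau)B(\tau)D(t)-2tB(t)D(\tau),\label{DB}\\
(t-\tau)K(t)B(\tau)&=(t+\tau)B(\tau)K(t)-2\tau B(t)K(\tau)\nonumber\\
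&\quad-B(\tau)D(t)+B(t)D(\tau).\label{KB}
\end{align}

To prove them, collect the terms that have the same set of summation sites. Every other site $c$ contributes the common factor $(t-y_c)(\tau-y_c)$, which we drop. The terms of $B(t)B(\tau)$ are then $f_a^2$ and $f_af_b(t+\tau)(y_b-y_a)$, both symmetric in $t,\tau$. Relation (\ref{DB}) reduces to
\[
(t-\tau)(t+y_a)=(t+\tau)(t-y_a)-2t(\tau-y_a).
\]
In (\ref{KB}) there are four kinds of terms. For three of them each side gives, with $a,b,c$ distinct,
\begin{gather*}
(t-\tau)f_a(h_a-1),\qquad 2(t-\tau)f_a^2g_b(\tau-y_b),\\
2(t^2-\tau^2)f_af_cg_b(\tau-y_b)(y_c-y_a).
\end{gather*}
The fourth kind is $f_a$ times a diagonal operator at the sites $a,b$. These terms of $K(t)B(\tau)$ and $B(\tau)K(t)$ are respectively
\begin{gather*}
f_a\big[h_b(t+y_a)(\tau-y_b)-2(\tau-y_a)g_bf_b\big],\\
f_a\big[h_b(t-y_a)(\tau-y_b)+2(\tau+y_a)f_bg_b\big].
\end{gather*}
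The two sides of (\ref{KB}) therefore differ by $2(t-\tau)f_a(\tau-y_a)(y_bh_b-g_bf_b+f_bg_b)$, which vanishes by (\ref{rel}).

The Bethe vector attached to $Q(t)=\prod_{j=1}^n(t-t_j)$ is
\begin{equation}
\psi(Q)=B(t_1)\cdots B(t_n)|0\rangle. \label{psi}
\end{equation}
It is symmetric and of degree at most $N-1$ in each $t_j$. Hence it extends to a homogeneous form of degree $N-1$ in the coefficients of an arbitrary $Q=q_0+q_1t+\dots+q_nt^n$.

If $t$ is the eigenvalue of $y_a$ on $|k\rangle$, only the term $f_aD_a(t)$ of $B(t)$ acts nontrivially on $|k\rangle$. It raises $k_a$ with a nonzero coefficient, because $x_a\ne\pm x_b$. Thus
\begin{equation}
|k\rangle={\rm const}\cdot\psi\Big(\prod_a(t-x_a)^{\lceil k_a/2\rceil}(t+x_a)^{\lfloor k_a/2\rfloor}\Big), \label{span}
\end{equation}
and the Bethe vectors span $U[n]$. By equality of dimensions, $\xi\mapsto\langle\xi,\psi(Q)\rangle$ identifies $U[n]^*$ with the space of all forms of degree $N-1$ in $q_0,\dots,q_n$.

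To find the action of $R$ we introduce
\begin{gather}
\hat Q(t)=(-1)^nQ(-t),\qquad A(t)=\nu+\sum_a\frac{m_at}{t-x_a},\nonumber\\
({\cal L}Q)(t)=P(t)\big[A(t)\hat Q(t)-t\hat Q'(t)\big].
\end{gather}
For a polynomial $\Delta(t)$ we also define, with all indices running from $0$ to $n$,
\begin{equation}
\Theta(\Delta)=\sum_{j}\frac{t_0\,\Delta(t_j)}{t_j\prod_{k\ne j}(t_j-t_k)}\prod_{k\neq j}B(t_k)\,|0\rangle .
\end{equation}
Keep the number $\nu$ fixed, let $\epsilon^2=0$ and $p=1-\epsilon$, and put $T=D+\epsilon(\nu D+tK)$. Relations (\ref{DB}) and (\ref{KB}) combine into the six-vertex relation
\[
(t-\tau)T(t)B(\tau)=(pt+\tau)B(\tau)T(t)-(1+p)tB(t)T(\tau).
\]
We have $T|0\rangle=P(1+\epsilon A)|0\rangle$. The usual induction on the number of $B$ operators \cite{FT} then gives $T(t_0)\psi(Q)=\Theta\big(P(1+\epsilon A)\prod_{k=1}^n(pt+t_k)\big)$. The induction step is the identity
\[
(pt_0+t_1)(t_1-t_j)-(1+p)t_1(t_0-t_j)=(t_1-t_0)(pt_j+t_1).
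\]
Separating the powers of $\epsilon$, we get
\begin{equation}
D(t_0)\psi(Q)=\Theta(P\hat Q),\qquad R(t_0)\psi(Q)=\Theta({\cal L}Q). \label{act}
\end{equation}

The extreme coefficients of $R$ are scalars on $U[n]$, so every eigenvalue has the form
\begin{equation}
\rho(t)=(-1)^n\nu P(0)+\rho_1t+\dots+\rho_{N-1}t^{N-1}+(\nu+M-n)t^N. \label{rho}
\end{equation}
Since $\Theta(\rho Q)=\rho(t_0)\psi(Q)$, we arrive at the off-shell Bethe Ansatz equation
\begin{equation}
\big(R(t_0)-\rho(t_0)\big)\psi(Q)=\Theta(\Delta),\qquad \Delta={\cal L}Q-\rho Q=\sum_{i=1}^{N+n-1}\Delta_it^i. \label{osba}
\end{equation}
For $1\le i\le N+n-1$, the function $\Theta(t^i)/t_0$ is symmetric in $t_0,\dots,t_n$, and its only possible poles are simple ones on the diagonals. It is therefore a polynomial, of degree at most $N-2$ in each variable. So $\Theta(t^i)$ extends to a form of degree $N-2$ in $Q$, and (\ref{osba}) is a polynomial identity in $q_0,\dots,q_n,\rho_1,\dots,\rho_{N-1}$.

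\section{Baxter Equation}

The unwanted terms in (\ref{osba}) vanish when
\begin{equation}
P(t)\big[A(t)\hat Q(t)-t\hat Q'(t)\big]=\rho(t)Q(t). \label{bax}
\end{equation}
This is our Baxter equation. It is of first order and contains the reflection $t\to-t$, like the equation for the $-1$ Jacobi polynomials \cite{VZ}.

For $1\le k\le n$, the coefficient $\Delta_k$ involves only $q_0,\dots,q_k$, and $\Delta_{N+n-k}$ involves only $q_{n-k},\dots,q_n$. Up to sign, the coefficients of $q_k$ in $\Delta_k/P(0)$ and of $q_{n-k}$ in $\Delta_{N+n-k}$ equal $k$ when $k$ is even. When $k$ is odd they equal $k+M-n-\lambda$ and $k+M-n+\lambda$. This leads to the two conditions
\begin{equation}
(C_\pm):\qquad k+M-n\pm\lambda\neq0\quad\text{for all odd }k,\ 1\le k\le n. \label{C}
\end{equation}
Under $(C_+)$, equation (\ref{bax}) expresses every $q_i$ as $q_n$ times a polynomial in the $\rho_j$ and $x_a$. Under $(C_-)$ it expresses every $q_i$ as $q_0$ times a polynomial in the $\rho_j$. If $M$ is real and $n\le M$, at least one of the two conditions holds for every $\lambda$.

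Assume one of them, and let $q_*$ be $q_n$ or $q_0$ accordingly. Define
\begin{equation}
{\cal O}=\mathbb C[q_0,\dots,q_n,\rho_1,\dots,\rho_{N-1}]\big/(q_*-1,\Delta_1,\dots,\Delta_{N+n-1}).
\end{equation}
This algebra is generated by the $\rho_j$. By (\ref{osba}), the map
\begin{equation}
\iota:U[n]^*\to{\cal O},\qquad\iota(\xi)=\langle\xi,\psi(Q)\rangle, \label{iota}
\end{equation}
turns the transpose of $R(t)$ into multiplication by $\rho(t)$. Its image is thus an ideal, and it contains $q_*^{N-1}=1$. So $\iota$ is onto and ${\cal O}$ is finite-dimensional.

Homogenized in the $\rho_j$, the $\Delta_i$ are $N+n-1$ equations of bidegree $(1,1)$ on $\mathbb P^n\times\mathbb P^{N-1}$. No solution has $q_*=0$. No solution has $\rho$ at infinity either, since a product of nonzero polynomials is nonzero. B\'ezout's theorem gives $\dim{\cal O}=\binom{n+N-1}{n}=\dim U[n]$.

We conclude that {\it $\iota$ is an isomorphism}. In particular the coefficients of $R(t)$ commute, and by continuity they do so for all $\lambda$.

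We also need the behaviour of (\ref{bax}) at $t=x_a$. Together with its reflection, (\ref{bax}) is a linear system for $(Y_1,Y_2)=(Q,\hat Q)$:
\begin{equation}
tY_1'=A(-t)Y_1-\frac{\rho(-t)}{P(-t)}Y_2,\qquad tY_2'=A(t)Y_2-\frac{\rho(t)}{P(t)}Y_1. \label{sys}
\end{equation}
Expand $Y_i=\sum_kY_{i,k}(t-x_a)^k$. The first equation is regular at $x_a$ and expresses $kY_{1,k}$ through coefficients of lower order. The second expresses $(k-m_a)Y_{2,k}$ through $Y_{1,k}$ and coefficients of lower order. If $m_a\notin\mathbb Z$, it follows that every nonzero solution has $Q(x_a)\neq0$.

Let $m_a$ be a positive integer. Then $Y_{1,0},\dots,Y_{1,m_a}$ and $Y_{2,0},\dots,Y_{2,m_a-1}$ are multiples of $Y_{1,0}=Q(x_a)$, with coefficients polynomial in $\rho$. In particular, for a solution of (\ref{bax}),
\begin{equation}
Q(x_a)=0\quad\Longrightarrow\quad Z_a(t)=(t-x_a)^{m_a+1}(t+x_a)^{m_a}\ \text{ divides }Q. \label{Z}
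\end{equation}
At $k=m_a$ the second equation leaves $Y_{2,m_a}$ free and takes the form $\Pi_a(\rho)Y_{1,0}=0$. This defines a polynomial $\Pi_a$. It vanishes exactly when all solutions of (\ref{sys}) are holomorphic at $x_a$, which is what the absence of logarithms in (B) means.

For arbitrary $Q$, the two equations (\ref{sys}) acquire source terms proportional to $\Delta(-t)/P(-t)$ and $\Delta(t)/P(t)$. The same elimination gives the identity
\begin{equation}
\Pi_a(\rho)\,Q(x_a)=\ell_a(\Delta). \label{obs}
\end{equation}
Here $\ell_a(\Delta)$ is a linear combination of $\Delta^{(i)}(x_a)$, $i\le m_a$, and $\Delta^{(i)}(-x_a)$, $i<m_a$. Its coefficients are polynomial in $\rho$, and that of $\Delta^{(m_a)}(x_a)$ is a nonzero constant.

Finally, call $Q$ {\it admissible} if it has degree $n$ and its roots lie in
\begin{equation}
{\cal C}=\{(t_1,\dots,t_n):\ t_j\neq0,\ t_j\neq x_a,\ t_j+t_k\neq0\}. \label{conf}
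\end{equation}
If both $(C_\pm)$ hold, a solution of (\ref{bax}) with all $Q(x_a)\ne0$ is admissible. Indeed $q_0q_n\neq0$, and $t_j+t_k=0$ would make $Y_1$ and $Y_2$ vanish together at a regular point of (\ref{sys}).

\section{Structure of the $sl(2|1)^{(2)}$ Gaudin Model}

The odd operators $\frac12e^{-z}f(1\pm s)$ and $\pm\frac12e^{-z}(1\pm s)g$, with the Cartan elements $\frac12(h\pm w)$, are Chevalley generators of an action of $sl(2|1)$ on $U_m$. In the notation of \cite{KL}, ${\cal H}=h$, ${\cal W}=w$ and
\begin{gather*}
{\cal W}^-=e^{-z}f,\quad{\cal V}^-=e^{-z}sf,\quad{\cal V}^+=e^{-z}g,\quad{\cal W}^+=e^{-z}sg,\\
{\cal X}^-=2f^2/x,\qquad{\cal X}^+=2g^2/x.
\end{gather*}
With $u=z_a-z_b$, the classical $r$-matrix is given by
\begin{align*}
\sinh(2u)\,r_{ab}={}&\cosh(2u){\cal H}_a{\cal H}_b-{\cal W}_a{\cal W}_b+\tfrac12({\cal X}_a^+{\cal X}_b^-+{\cal X}_a^-{\cal X}_b^+)\\
&+e^{-u}({\cal W}_a^-{\cal W}_b^++{\cal V}_a^+{\cal V}_b^-)-e^{u}({\cal W}_a^+{\cal W}_b^-+{\cal V}_a^-{\cal V}_b^+).
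\end{align*}
Multiplying by $2x_ax_b$, this becomes
\begin{align}
(x_a^2-x_b^2)\,r_{ab}={}&(x_a^2+x_b^2)h_ah_b-2x_ax_bw_aw_b\nonumber\\
&+2(f_ag_b+g_af_b)(y_a-y_b)+4(f_a^2g_b^2+g_a^2f_b^2). \label{r}
\end{align}
For $m_a=1$ and $\lambda=0$, the operators (\ref{G}) on the three-dimensional quotients of the $U_{m_a}$ are those of \cite{KL}, up to an additive scalar.

We first prove (\ref{fact}) for a lattice with two sites $a,b$. In this case
\begin{gather*}
R(t)=\alpha t^2+\gamma-t(\beta+2X),\qquad \alpha=\nu+h_a+h_b,\qquad\gamma=\nu y_ay_b,\\
\beta=(\nu+h_b)y_a+(\nu+h_a)y_b,\qquad X=f_ag_b+f_bg_a,
\end{gather*}
where $\alpha$ and $\gamma$ are scalars on $U[n]$. From (\ref{rel}) we get
\begin{align*}
\beta^2&=(\nu+h_b)^2x_a^2+(\nu+h_a)^2x_b^2+2\alpha\gamma+2y_ay_bh_ah_b,\\
\beta X+X\beta&=-(f_ag_b+g_af_b)(y_a-y_b),\\
X^2&=-f_a^2g_b^2-g_a^2f_b^2+\tfrac12(x_ax_bw_aw_b-y_ay_bh_ah_b).
\end{align*}
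Since $\lambda=2\nu+h_a+h_b$, comparison with (\ref{r}) gives
\begin{equation}
\frac{R(x_a)R(-x_a)}{x_a^2}=\alpha^2x_a^2+2\alpha\gamma+\nu^2x_b^2-(\beta+2X)^2=(x_a^2-x_b^2)(\lambda h_a+r_{ab}). \label{two}
\end{equation}

We return to arbitrary $N$ and compare the Bethe vectors. Put $t_j=e^{2u_j}$ and
\begin{equation}
\Phi(u_1,\dots,u_n)=\prod_{j<k}\tanh(u_j-u_k)\prod_j\frac{2e^{u_j}}{P(t_j)}\ \psi(Q). \label{Phi}
\end{equation}
For $t=e^{2u}$ let
\[
F(u)=2e^uB(t)D(t)^{-1}=2e^u\sum_af_a(t-y_a)^{-1},\qquad\text{so that}\qquad F(u)^2=\sum_a\frac{4tf_a^2}{t^2-x_a^2}.
\]
We have $D(t)D(-t)=P(t)P(-t)$, and (\ref{DB}) gives $D(t)B(-t)=-B(t)D(-t)$. Hence
\[
\frac{B(t)D(-t)}{P(t)P(-t)}=\frac{F(u)}{2e^u},\qquad\frac{B(t)B(-t)}{P(t)P(-t)}=-\frac{F(u)^2}{4t}.
\]
Take the first formula of (\ref{act}) with roots $t_2,\dots,t_n$ and $t_0=-t_1$, and apply $B(t_1)$ to it. In the normalization (\ref{Phi}) the result is
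\begin{equation}
\Phi(u_1,\dots,u_n)=F(u_1)\Phi(u_2,\dots,u_n)-F(u_1)^2\sum_{j=2}^n\frac{(-1)^j\Phi(u_2,\dots,\hat u_j,\dots,u_n)}{\cosh(u_1-u_j)}, \label{rec}
\end{equation}
where $\hat u_j$ is omitted. This is the Tarasov-type recurrence \cite{Ta} that defines the Bethe vectors in \cite{KL}. Those vectors are therefore, up to a scalar, products of commuting creation operators.

The derivation of (\ref{rec}) also holds for a single site, where $B=f$. There $\Phi=\omega(u_1-z,\dots,u_n-z)v_n$, with
\[
\omega(u_1,\dots,u_n)=\prod_{j<k}\tanh(u_j-u_k)\prod_j\frac1{\sinh u_j}.
\]
For $N$ sites it follows that
\begin{equation}
\Phi=\sum_I\Phi_I,\qquad\Phi_I={\rm sgn}(I)\prod_a\omega(u_{I_a}-z_a)\ v_{|I_1|}\otimes\cdots\otimes v_{|I_N|}. \label{co}
\end{equation}
Here $I=(I_1,\dots,I_N)$ runs over the distributions of $1,\dots,n$ among the sites. Each $I_a$ is listed in increasing order, and ${\rm sgn}(I)$ is the sign of the resulting permutation. To check (\ref{co}), apply the one-site recurrence at the site that contains the index $1$. Since $F$ and $F^2$ are both sums of one-site operators, the right side of (\ref{co}) satisfies (\ref{rec}).

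\section{Off-shell Gaudin Equation}

Consider the scalar function
\begin{equation}
{\cal X}=e^{\lambda(\sum_am_az_a-\sum_ju_j)}\prod_{a<b}\cosh(z_a-z_b)^{m_am_b}\prod_{j<k}\cosh(u_j-u_k)\prod_{a,j}\sinh(u_j-z_a)^{-m_a}. \label{X}
\end{equation}
Its logarithmic derivatives with respect to $z_a$ and $u_j$ are
\begin{align}
{\cal E}_a&=m_a\Big[\lambda+\sum_{b\ne a}m_b\tanh(z_a-z_b)-\sum_j\coth(z_a-u_j)\Big]\nonumber\\
&=2m_a\Big[A(-x_a)-\frac{x_aQ'(x_a)}{Q(x_a)}\Big],\label{E}\\
\varphi_j&=-\lambda+\sum_{k\neq j}\tanh(u_j-u_k)-\sum_am_a\coth(u_j-z_a)=-\frac{2\Delta(t_j)}{P(t_j)\hat Q(t_j)}.\label{phi}
\end{align}
The roots of an admissible solution of (\ref{bax}) thus satisfy the Bethe equations $\varphi_j=0$. For distinct roots the converse also holds. We shall prove the off-shell Gaudin equation
\begin{equation}
G_a\Phi={\cal E}_a\Phi+\sum_j\varphi_j\Phi^{a,j},\qquad\Phi^{a,j}=\sum_{I:\,j\in I_a}\Phi_I. \label{off}
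\end{equation}

We start with a division formula. Let $\eta_1,\dots,\eta_n$ be rational functions regular on ${\cal C}$. Suppose that they are {\it alternating}: a permutation applied to the variables and to the labels multiplies them by its sign. Then (\ref{phi}) gives, for any $\rho$,
\begin{equation}
\frac{\sum_j\varphi_j\eta_j}{\prod_{j<k}(t_j-t_k)}=\sum_i\Delta_i\chi_i,\qquad\chi_i=\frac{-2}{\prod_{j<k}(t_j-t_k)}\sum_j\frac{t_j^i\,\eta_j}{P(t_j)\hat Q(t_j)}. \label{div}
\end{equation}
The last sum is antisymmetric. Hence $\chi_i$ is a rational function of $Q$ that is regular at every admissible $Q$, even one with multiple roots.

Next, the right side of (\ref{off}) equals
\begin{equation}
\sum_I\Big[\lambda(m_a-|I_a|)+\sum_{b\neq a}c_{ab}(I)\Big]\Phi_I, \label{cl}
\end{equation}
where
\begin{align*}
c_{ab}(I)={}&m_am_b\tanh(z_a-z_b)-m_a\sum_{k\in I_b}\coth(z_a-u_k)\\
&-m_b\sum_{j\in I_a}\coth(u_j-z_b)+\sum_{j\in I_a,\,k\in I_b}\tanh(u_j-u_k).
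\end{align*}
As functions of the $t_j$, the factors $c_{ab}(I)$ and $e^{-\sum u_j}\Phi_I$ have no pole in common. Their product has at most simple poles, at $t_j=x_c$ and $t_j=-t_k$, and it is $O(1/t_j)$ at infinity. The sum (\ref{cl}) is also antisymmetric. After division by the scalar prefactor in (\ref{Phi}), it is therefore a symmetric polynomial of degree at most $N-1$ in each $t_j$, that is, a form of degree $N-1$ in $Q$.

Let $\tilde G_a$ denote the right side of (\ref{fact}). We first prove (\ref{off}) for $\tilde G_a$. Both sides are polynomial in $\lambda$ and the $m_b$, so we may assume $(C_\pm)$ and $m_b\notin\mathbb Z$. Take $q_*=q_n$. By Section 3 all points of ${\cal O}$ are admissible, and each $Q(x_a)$ is invertible in ${\cal O}$. At $t=\pm x_a$ the Baxter equation reads
\begin{align*}
\rho(x_a)Q(x_a)&=m_ax_aP_a(x_a)\hat Q(x_a),\\
\rho(-x_a)\hat Q(x_a)&=P(-x_a)\big[A(-x_a)Q(x_a)-x_aQ'(x_a)\big].
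\end{align*}
We have $P_a(x_a)P(-x_a)=-2x_a\prod_{b\ne a}(x_b^2-x_a^2)$. These relations and (\ref{E}) show that $\tilde G_a\psi={\cal E}_a\psi$ over ${\cal O}$. By (\ref{div}), the last term of (\ref{off}), divided by the prefactor, is zero over ${\cal O}$. Each component of the difference of the two sides is thus a form of degree $N-1$ in the kernel of $\iota$. Hence it vanishes identically.

For $N=2$ we have $\tilde G_a=G_a$ by (\ref{two}). So on two sites
\[
r_{ab}\Phi=\sum_Ic_{ab}(I)\Phi_I .
\]
The same formula holds for every $N$. Indeed, when the sets $I_c$ with $c\neq a,b$ are fixed, the remaining sum in (\ref{co}) is a two-site Bethe vector tensored with a vector of the other sites. Summing over $b$ and using (\ref{cl}) proves (\ref{off}).

Now $G_a$ and $\tilde G_a$ both satisfy (\ref{off}), and the Bethe vectors span $U[n]$. Therefore $G_a=\tilde G_a$, which is statement (A).

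\section{Spectrum of the Gaudin Magnet}

From now on the $m_a$ are positive integers. Since $c_{2m+1}=0$, the vectors $|k\rangle$ with $k_a>2m_a$ span a subspace $U^{(a)}$ invariant under all our operators. The space of states of the magnet is $V=U/\sum_aU^{(a)}$, and the operator identities and off-shell equations above descend to it.

Declare the basis $|k\rangle$ of $V$ orthogonal, with $\langle k|k\rangle=\prod_a(c_1\cdots c_{k_a})$, each factor taken at $m=m_a$. These numbers are positive. For this bilinear form $g_a$ is the transpose of $f_a$, so $R(t)$ is symmetric.

Because $c_k=c_{2m+1-k}$, reversing the orthonormal basis at each site exchanges $f_a$ with $g_a$, changes the sign of $h_a$ and fixes $y_a$. On the other hand (\ref{R}) can be written as
\[
R(t)=\tfrac12\lambda D(t)+\tfrac12\sum_ah_a(t+y_a)D_a(t)-2t\sum_{a\ne b}f_ag_bD_{ab}(t).
\]
The reversal thus takes $(n,\lambda,R,G_a)$ to $(2M-n,-\lambda,-R,G_a)$. We may therefore assume $n\le M$, and then the isomorphism (\ref{iota}) is available for every $\lambda$.

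By (\ref{span}) and the invariance of $U^{(a)}$ under $B$, the space $U^{(a)}[n]$ is spanned by the $\psi(Q)$ with $Q$ divisible by $Z_a$. Its annihilator is an ideal $J_a$ of ${\cal O}$, since $R(t)$ preserves $U^{(a)}[n]$. This ideal contains $Q(x_a)q_*^{N-2}=Q(x_a)$. Conversely, a form that vanishes on the multiples of $Z_a$ lies in the ideal generated by the linear forms $Y_{1,0},\dots,Y_{1,m_a},Y_{2,0},\dots,Y_{2,m_a-1}$. In ${\cal O}$ these are multiples of $Q(x_a)$. Hence $J_a=Q(x_a){\cal O}$, and
\begin{equation}
V[n]^*\simeq\bigcap_aQ(x_a)\,{\cal O}. \label{V}
\end{equation}

We use two standard facts \cite{Ei}. In a regular local ring, a system of parameters is a regular sequence in any order. The quotient by it has a one-dimensional socle, the socle being the annihilator of the maximal ideal. The local algebras of ${\cal O}$ are such quotients. By (\ref{V}), every joint eigenspace in $V[n]^*$ is then one-dimensional. As $R(t)$ is symmetric, {\it the same holds in $V[n]$}.

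We now determine the eigenvalues. By (\ref{obs}), each $\Pi_a(\rho)$ annihilates (\ref{V}). So an eigenvalue on $V[n]$ comes from a solution of (\ref{bax}) and satisfies
\begin{equation}
\Pi_a(\rho)=0,\qquad a=1,\dots,N. \label{nolog}
\end{equation}

Conversely, take a solution $(Q,\rho)$ of (\ref{bax}) and (\ref{nolog}) with $q_*=1$, and let $S=\{a:Q(x_a)=0\}$. By (\ref{Z}), $\sum_{a\in S}(2m_a+1)\le n$. Hermite interpolation then shows that the functionals $\ell_a$, $a\in S$, are linearly independent on the span of $t,\dots,t^{N+n-1}$. By (\ref{obs}), the local algebra of ${\cal O}$ at this point is defined, in the space $q_*=1$, by the system of parameters
\[
Q(x_a)\Pi_a\quad(a\in S),\qquad\text{and }N+n-1-|S|\text{ of the }\Delta_i .
\]
Replace the products $Q(x_a)\Pi_a$ by $\Pi_a$, one at a time. By (\ref{nolog}) we have a system of parameters at each step, and $Q(x_a)$ is not a zero divisor modulo the other members. Hence multiplication by $Q(x_a)$ embeds each new quotient in the preceding one. The last quotient is nonzero, so $\prod_aQ(x_a)$ is nonzero in the local algebra. This product belongs to (\ref{V}), and therefore $\rho$ is an eigenvalue on $V[n]$.

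For real $z_a$ and $\lambda$, the coefficients of $R(t)$ are real symmetric matrices in an orthonormal basis. They are then diagonalizable, and the joint spectrum is simple. In this case (\ref{bax}) and (\ref{nolog}) have exactly $\dim V[n]$ normalized solutions, all with real coefficients. This completes the proof of (B).

The Hamiltonians $G_a$ alone need not separate the states. For $\lambda=0$ and $n=M$, the reversal pairs each nonzero eigenvalue $\rho$ with $-\rho$, and by (\ref{fact}) both give the same energies.

We turn to (C), so both conditions $(C_\pm)$ hold and $Q$ is monic. If $Q$ is an admissible solution of (\ref{bax}), the element $\prod_aQ(x_a)$ of (\ref{V}) does not vanish on $\psi(Q)$. Thus {\it $\psi(Q)$ is a nonzero eigenvector in $V[n]$, with energies (\ref{E})}. It remains to show that, for generic $z$, all eigenvalues are of this kind and there are $\dim V[n]$ of them.

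The element $Q(x_a)$ is a polynomial in the $\rho_j$ and $x_b$, so it defines an operator on $V[n]$. Its determinant is a polynomial in the $e^{z_b}$. Suppose that this determinant vanishes identically, and let $x_a\to0$ with the other $x_b$ fixed. At each stage some eigenvalue $\rho$ has $Q$ divisible by $Z_a$. The operator $R(t)$ has a limit, so along a subsequence $\rho$ and $Q$ converge. The limit of $Q$ vanishes at $t=0$ to an order $l$ with $2m_a<l\le n$.

We compute the limit of $\rho_1$ in two ways. At $x_a=0$ we have $f_a=g_a=y_a=0$, and the coefficient of $t$ in $R(t)$ is $(\nu+h_a)D_a(0)$. Alternatively, we can read $\rho_1$ from the lowest term of (\ref{bax}). This gives
\[
(-1)^{n-k}(\nu+m_a-k)P_a(0)=\rho_1=(-1)^{n-l}(\nu+m_a-l)P_a(0)
\]
for some $k$ with $0\le k\le2m_a$. Since $k\neq l$, the number $k+l$ is odd and $2\nu=k+l-2m_a$. So $2\nu=\lambda-M+n$ is an odd integer between $1$ and $n$, contrary to $(C_-)$. Hence, for generic $z$, every eigenvalue has all $Q(x_a)\neq0$, and $Q$ is admissible.

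Having $\dim V[n]$ distinct joint eigenvalues is a Zariski open condition on the $e^{z_a}$. For real $\lambda$ it holds at real $z_a$. For nonreal $\lambda$, let all $z_a-z_{a+1}\to+\infty$. Then $r_{ab}\to\pm h_ah_b$, so $G_a$ tends to a diagonal matrix with imaginary part $({\rm Im}\,\lambda)h_a$, and these matrices separate the basis vectors.

Thus, {\it for generic $z$, equation (\ref{bax}) has exactly $\dim V[n]$ admissible monic solutions, and their vectors $\psi(Q)$ form a basis of $V[n]$}. This is (C).

The normalization (\ref{psi}) matters here, because the prefactor in (\ref{Phi}) vanishes when two roots coincide. This can happen for all $z$. For $\lambda=0$ and $n=M$, an admissible solution is $\rho=0$, $Q=\prod_a(t+x_a)^{m_a}$.

\section{Knizhnik-Zamolodchikov equation}

Each $\Phi_I$ in (\ref{co}) is unchanged when $z_a$ and the $u_j$ with $j\in I_a$ are shifted together. Therefore $\partial\Phi/\partial z_a=-\sum_j\partial\Phi^{a,j}/\partial u_j$. Combining this with (\ref{off}), we obtain
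\begin{equation}
\Big(\kappa\frac{\partial}{\partial z_a}-G_a\Big)\big({\cal X}^{1/\kappa}\Phi\big)=-\kappa\sum_j\frac{\partial}{\partial u_j}\big({\cal X}^{1/\kappa}\Phi^{a,j}\big).
\end{equation}
By Stokes' theorem, (\ref{int}) solves the KZ system for every compact twisted cycle in ${\cal C}$, that is, every cycle with coefficients in the branches of the integrand. Such a cycle can be kept fixed under small changes of $z$. To prove that all solutions are obtained, it suffices to show that the integrals span $V[n]$ at one value of $z$.

Put $\Omega=e^{\sum u_j}\Phi\,du_1\cdots du_n$. By (\ref{co}), its components are linear combinations of products of the forms
\[
\prod_{j<k}\frac{t_j-t_k}{t_j+t_k}\ \bigwedge_{j}\frac{dt_j}{t_j-x_a},\qquad j,k\in I_a .
\]
By Schur's identity \cite{Mac}, the first product is the Pfaffian of the matrix $(t_j-t_k)/(t_j+t_k)$, bordered by a column of ones when its size is odd. Moreover
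\[
\frac{(t_j-t_k)\,dt_j\wedge dt_k}{(t_j+t_k)(t_j-x)(t_k-x)}=d\log(t_j+t_k)\wedge d\log\big((t_j-x)(t_k-x)\big).
\]
So $\Omega$ is {\it logarithmic}: it lies in the algebra generated over $\mathbb C$ by the forms $d\log$ of the equations of the hyperplanes removed in (\ref{conf}). Up to a factor depending only on $z$, the integrand of (\ref{int}) is ${\cal Y}^{1/\kappa}\Omega$, where
\begin{equation}
{\cal Y}=\prod_jt_j^{(M-n+1-\lambda-\kappa)/2}\prod_{j<k}(t_j+t_k)\prod_{a,j}(t_j-x_a)^{-m_a}.
\end{equation}
As a function of the rapidities, ${\cal Y}$ is proportional to (\ref{X}) with the shifted field $\lambda+\kappa$.

We use a theorem of Esnault, Schechtman and Viehweg \cite{ESV}, in the form given in \cite[Theorem 4.1]{STV}. Give each hyperplane, as its weight, its exponent in ${\cal Y}^{1/\kappa}$. Give the hyperplane at infinity of $\mathbb P^n$ minus the sum of these weights. An intersection of hyperplanes is {\it dense} if the hyperplanes containing it cannot be split into two nonempty groups that involve disjoint sets of linear coordinates. Its weight is the sum of the weights of those hyperplanes. The theorem says that, if no dense intersection has a positive integer weight, the logarithmic forms compute the cohomology of the differential $d+\kappa^{-1}d\log{\cal Y}\wedge$ on ${\cal C}$.

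In our case a dense intersection constrains a single cluster of variables, since different clusters give a splitting. There are four types:
\begin{itemize}
\item $p$ variables equal a free parameter $\tau$ and $q$ equal $-\tau$;
\item $p$ variables equal $x_a$ and $q$ equal $-x_a$;
\item $k$ variables vanish;
\item at infinity, all but $k$ of the homogeneous coordinates $t_j$ vanish.
\end{itemize}
Their weights are, in the same order,
\begin{equation}
\frac{pq}{\kappa},\qquad\frac{p(q-m_a)}{\kappa},\qquad\frac{k(k+M-n-\lambda)}{2\kappa}-\frac k2,\qquad\frac{k(k+M-n+\lambda)}{2\kappa}+\frac k2, \label{wt}
\end{equation}
with $p\ge1$, $q\ge0$, $p+q\le n$ and $1\le k\le n$.

{\it Assume that none of the numbers (\ref{wt}) is a positive integer, and that the last two are nonzero for odd $k$.} The second assumption is precisely $(C_\pm)$ for the field $\lambda+\kappa$. Choose $z$ generic, so that (C) holds for that field.

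Suppose that $\xi\in V[n]^*$ annihilates all the integrals. By twisted de Rham duality, $\langle\xi,\Omega\rangle$ is exact. The theorem just quoted then gives
\[
\langle\xi,\Omega\rangle=d\log{\cal Y}\wedge\eta
\]
for a logarithmic $(n-1)$-form $\eta$. The left side is invariant under permutations of the $t_j$, so after averaging we may take $\eta$ invariant. The coefficient of $dt_1\cdots dt_n$ on the right is then $\sum_j\varphi_j\eta_j$, with alternating $\eta_j$ and with $\varphi_j$ taken at the field $\lambda+\kappa$. By (\ref{Phi}) and (\ref{div}),
\[
\frac{\langle\xi,\psi(Q)\rangle}{\prod_jP(t_j)\prod_{j<k}(t_j+t_k)}=\sum_i\Delta_i\chi_i .
\]
The function $\psi$ does not depend on the field. Hence $\xi$ annihilates the Bethe vector of every admissible solution of the Baxter equation with field $\lambda+\kappa$. These vectors span $V[n]$ by (C), so $\xi=0$. {\it The integrals (\ref{int}) therefore give all solutions of the KZ system in $V[n]$.}

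The substitution $(u,z,\lambda)\to(-u,-z,-\lambda)$ changes ${\cal X}$ and the components of $\Phi$ only by signs. So completeness for $\lambda$ is equivalent to completeness for $-\lambda$, and we may take ${\rm Re}\,\lambda\ge0$. Then $k+M-n+\lambda\neq0$ for all $k\ge1$.

If $\lambda\in\mathbb Q$ and $\kappa\notin\mathbb Q$, the first two numbers in (\ref{wt}) are zero or not rational. The third is $-k/2$ or not rational, and the fourth is not rational.

If $|\kappa|>M(M+|\lambda|)$, the first two have modulus less than $1$ and the third has negative real part. The fourth differs from $k/2$ by a nonzero number of modulus less than $1/2$.

In both cases our assumptions hold, and (D) follows.

\section{Conclusion}

We have factorized the $sl(2|1)^{(2)}$ Gaudin Hamiltonians through a commuting family $R(t)$ of six-vertex type, and their Bethe vectors through commuting creation operators. This reduces the spectral problem to the first order equation (\ref{bax}). The resulting description of the spectrum holds for all inhomogeneities and fields, and it includes the singular states (\ref{Z}), for which the ordinary Bethe equations are not defined.

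For the model of \cite{KL}, the Bethe Ansatz combined with spin reversal is complete at generic inhomogeneities. The integral solutions of its KZ equation are complete for every irrational $\kappa$ and for every $|\kappa|>N^2$.

The conditions on the weights (\ref{wt}) are sufficient, and we do not claim that they are necessary. The remaining rational couplings and the typical representations of $sl(2|1)$ are not treated here.

\end{document}
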